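\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp asymptotics of Arnold tongues for the Josephson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boundaries of the Arnold tongues of the equation $\mu\dot x=\cos x+a+b\cos t$ are known to approach Bessel functions as $b\to\infty$. We find the exact order of the error of this approximation for all $b$, all $\mu$ and all rotation numbers. For a fixed tongue and fixed $\mu$ it is $b^{-3/2}\ln b$. We also prove a formula of Landau--Zener type for the boundaries in the whole domain $b\ge|a|+1$. It is uniform in $\mu$ and remains valid where the Bessel approximation fails.
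\end{abstract}

\section{Introduction}

An overdamped Josephson junction driven by a sinusoidal current is described by the \emph{Josephson equation}
\begin{equation}\label{eq:J}
\frac{dx}{dt}=\frac{\cos x+a+b\cos t}{\mu},\qquad a\in\mathbb R,\quad b>0,\quad\mu>0 .
\end{equation}
The mean voltage across the junction is proportional to the \emph{rotation number} $\rho=\lim_{t\to\infty}x(t)/t$, which is the same for all solutions.

\begin{definition}
A level set $E_k=\{\rho=k\}$ in the parameter space is an \emph{Arnold tongue} if its interior is nonempty.
\end{definition}

Equation \eqref{eq:J} is a Riccati equation for $e^{ix}$, so its Poincar\'e map is a M\"obius transformation. As a consequence, tongues occur only for integer $k$ \cite{BKT}. For fixed $\mu$ the tongue $E_k$ is bounded by two analytic graphs $a=a_{0,k}(b)$ and $a=a_{\pi,k}(b)$, on which the Poincar\'e map fixes the points $0$ and $\pi$ respectively \cite{KR}.

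It is convenient to put
\[
\ell=\frac a\mu,\quad z=\frac b\mu,\quad \eps=\frac1\mu,\quad
\omega(t)=\ell+z\cos t,\quad \phi(t)=\ell t+z\sin t,
\]
so that \eqref{eq:J} reads $\dot x=\omega+\eps\cos x$. We write $\ell_k^+=a_{0,k}/\mu$ and $\ell_k^-=a_{\pi,k}/\mu$.

Physicists have compared the boundaries with the Bessel function
\[
J_k(-z)=\frac1\pi\int_0^\pi\cos(kt+z\sin t)\,dt
\]
since \cite{SJH}. The errors of this comparison are
\[
\cR^\pm=\ell_k^\pm-k\pm\eps J_k(-z),\qquad \cR=\cR(k,z,\eps)=\max(|\cR^+|,|\cR^-|).
\]
Klimenko and Romaskevich \cite{KR} proved that, for suitable positive constants,
\begin{equation}\label{eq:KR}
\cR\le\frac1b\Bigl(K_1+\frac{K_2}{\mu^3}+K_3\ln\frac b\mu\Bigr)
\quad\text{if}\quad |k\mu|+1\le C_1'\sqrt{b\mu},\quad b\ge C_2'\mu .
\end{equation}
To our knowledge this has remained the best estimate. Here we remove both restrictions on the parameters and replace the right-hand side by the optimal one.

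\section{Main results}

\begin{remark}
The letters $c,C$, and the constants implied by $O(\,\cdot\,)$ and $\asymp$, denote positive absolute constants. Any dependence on parameters is shown by a subscript. We write $y_+=\max(y,0)$.
\end{remark}

We call the domain $\cC=\{|a|+1\le b\}=\{|\ell|+\eps\le z\}$ the \emph{cone}. Three integrals will appear:
\begin{gather*}
V=\frac1\pi\int_0^\pi\sgn\omega\,\sqrt{(\omega^2-\eps^2)_+}\,dt,\qquad
I=\frac12\int_0^\pi\sqrt{(\omega^2-\eps^2)_+}\,dt,\\
\Lambda=\int_0^\pi\sqrt{(\eps^2-\omega^2)_+}\,dt .
\end{gather*}
The first theorem concerns the rotation number. It removes the logarithmic term from Theorem~1 of \cite{KR}, enlarges its range and makes the constants explicit.

\begin{theorem}\label{thm:rho}
For all $a,b,\mu$ we have $|\rho-V|\le C$. In the cone $V=a/\mu$ and
\begin{equation}\label{eq:rho}
\Bigl|\rho-\frac a\mu\Bigr|\le\frac2\pi\arccos e^{-\Lambda/2}
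\le\min\Bigl\{1,\ \frac{4}{\pi\mu^{1/2}(b^2-a^2)^{1/4}}\Bigr\}.
\end{equation}
\end{theorem}

For $k\in\mathbb Z$ put
\begin{gather*}
S=1+|k|+z,\qquad \Delta=\bigl||k|-z\bigr|+S^{1/3},\qquad m=(\Delta S)^{-1/4},\qquad \eta=\eps m,\\
L=\ln\Bigl(2+\frac{(z-|k|)_+^3}{S}\Bigr),\qquad
\cD=\frac{\eps\min\{\eps,(|k|+\eps-z)_+\}}{\sqrt{(\bigl||k|-z\bigr|+\eps)(|k|+z+\eps)}} .
\end{gather*}
The quantity $m$ is the usual majorant of $|J_k(z)|$, so $\eta$ bounds the size of the Bessel term in $\cR^\pm$. Define
\[
\cE=\cE(k,z,\eps)=
\begin{cases}
\min\Bigl\{\eta,\ \dfrac{|k|}{S}\,\eta^2+\eta^3L\Bigr\}&\text{if }\eta\le1,\\[2mm]
\eta+\cD&\text{if }\eta>1 .
\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $k\in\mathbb Z$, $b>0$ and $\mu>0$,
\[
\cR\le C\cE .
\]
This bound is optimal everywhere, in the following sense. There is an absolute constant $C_0$ such that:
\begin{enumerate}
\item if $|k|\ge z+C_0S^{1/3}$, then $\cR\ge c\,\cE$;
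\item otherwise $\cR(k,z',\eps)\ge c\,\cE(k,z,\eps)$ for some $z'\in[z,z+C\Delta]$.
\end{enumerate}
\end{theorem}

This is the main result of the paper. The second case covers the zone where the boundaries oscillate. There $S$, $\Delta$, $\eta$ and $L$ vary by bounded factors on $[z,z+C\Delta]$, and $\cD$ does not grow by more than a bounded factor. So the maximum of $\cR$ over this interval is of exact order $\cE$.

\begin{corollary}\label{cor}
If $b\ge2|k|\mu+2$ and $b\ge2\mu$, then
\begin{equation}\label{eq:cor1}
\cR\le C\cE,\qquad
\cE\asymp\min\Bigl\{\frac1{\sqrt{b\mu}},\ \frac{|k|}{b^2}+\frac{\ln(b/\mu)}{(b\mu)^{3/2}}\Bigr\}.
\end{equation}
If $k$ and $\mu$ are fixed and $b\to\infty$, then
\begin{equation}\label{eq:cor2}
\cR^\pm=\mp\frac{\ln(b/\mu)}{\sqrt{8\pi}\,(b\mu)^{3/2}}
\sin\Bigl(\frac b\mu+\frac{k\pi}2-\frac\pi4\Bigr)+O_{k,\mu}(b^{-3/2}).
\end{equation}
\end{corollary}

The range of \eqref{eq:cor1} contains that of \eqref{eq:KR}, where $C_1'$ is small and $C_2'$ is large. In this range $\cE/\eta\to0$ if and only if $b\mu/\ln(b/\mu)\to\infty$. This is therefore the exact condition for the Bessel function to be the main term.

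The last theorem describes the boundaries whether or not that condition holds. For $|\ell|<z$ put
\begin{gather*}
v=\sqrt{z^2-\ell^2},\qquad N=\frac{(z-|\ell|)^2}{v},\qquad
\delta=\frac{\eps^2}{4v}=\frac1{4\mu\sqrt{b^2-a^2}},\\
r=\sqrt{1-e^{-2\pi\delta}},\qquad
\chi=\frac\pi4+\delta(\ln\delta-1)+\arg\Gamma(1-i\delta).
\end{gather*}

\begin{theorem}\label{thm:LZ}
At every point of the cone with $\ell=\ell_k^\pm$ we have $|\ell-k|<1$ and
\begin{equation}\label{eq:LZ}
\sin\frac{\pi(\ell-k)}2=\mp r\cos\Bigl(I-\chi+\frac{k\pi}2\Bigr)+O\Bigl(\frac rN\Bigr).
\end{equation}
\end{theorem}

\medskip
Let us relate these statements to other work. The points with $b>0$ where the two boundaries of $E_k$ meet are called adjacency points, or constrictions. They lie on the line $a=k\mu$; this was proved in \cite{GKFS} for $\mu\ge1$ and by Bibilo and Glutsyuk \cite{BG} in general. After rescaling they tend to the zeros of $J_k$ as $\mu\to\infty$ \cite{G23}.

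For $\mu\to0$ the gaps between the tongues are exponentially thin \cite{KRS}. Glutsyuk \cite{G26} proved that in an $O(\mu)$-neighbourhood of $(a,b)=(0,1)$ the rescaled tongues converge to a parquet. Alexandrov \cite{A} obtained by WKB arguments the leading-order quantization conditions away from this point, and the identity $V=a/\mu$ in the cone appears in his paper. Theorem~\ref{thm:LZ} joins these regimes to the Bessel one, with a uniform error bound.

The functions $r$ and $\chi$ are the counterparts of the Landau--Zener amplitude and the Stokes phase, familiar from the physics of driven two-level systems \cite{SAN}. The linear system and its canonical solutions used below come from \cite{GKFS,G19}. In particular, our function $W$ is, up to normalization, an entry of the transition matrix that Glutsyuk studied in \cite{G19} at Buchstaber's suggestion. Expanding in an adiabatic frame along a complex path is a standard device of the complex WKB method.

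\medskip
The idea of the proofs is as follows. We show that the boundaries satisfy an exact equation
\[
\sin\frac{\pi(\ell-k)}2=\mp\re(i^kW),
\]
where $W$ is a Wronskian whose linear part in $\eps$ is a Hankel function. On a suitable complex path $W$ is given by a series of integrals that converges uniformly in the cone. This series differs by $O(1/N)$ from the one for Weber's equation, which gives Theorem~\ref{thm:LZ}.

For small $\eta$ and $|k|<z$, the main nonlinear effect is a phase shift by $\delta\ln N$. It produces the term $\eta^3L$ in $\cE$. The dependence of the phase on $\ell$ produces the term $|k|\eta^2/S$. For $|k|\ge z$ an integration by parts suffices, and for large $\eta$ we use Theorem~\ref{thm:rho}.

Section~\ref{sec:eq} derives the exact equation and Section~\ref{sec:int} contains the estimates. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:lim} treats limit regimes.

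\section{An equation for the boundaries}\label{sec:eq}

Equation \eqref{eq:J} is invariant under $(t,x)\mapsto(2\pi-t,2\pi k-x)$. For $t>0$ its solutions increase strictly with $\ell$, and the shift $x\mapsto x+\pi$ reverses the sign of $\eps$. Hence $\ell_k^\pm$ is the unique $\ell$ for which the problem
\begin{equation}\label{eq:bvp}
\dot x=\omega\pm\eps\cos x,\qquad x(0)=0,\quad x(\pi)=k\pi
\end{equation}
has a solution. Put $d^\pm=\ell_k^\pm-k$. Integrating \eqref{eq:bvp} gives $|d^\pm|\le\eps$.

The substitution $x(t)\mapsto x(\pi-t)-k\pi$ shows that $\ell_{-k}^\pm=-\ell_k^\mp$ for even $k$ and $\ell_{-k}^\pm=-\ell_k^\pm$ for odd $k$. So $\cR$ is even in $k$.

The function $\omega$ maps the strip $0<\re t<\pi$ conformally onto the plane cut along $(-\infty,\ell-z]$ and $[\ell+z,\infty)$. The upper half-strip goes to the lower half-plane. In the upper half-strip let $\Omega$ be the branch of $\sqrt{\omega^2-\eps^2}$ with $\Omega\sim\omega$ at infinity. On the boundary $\Omega=\sgn\omega\sqrt{\omega^2-\eps^2}$ where $|\omega|\ge\eps$, and $\Omega=-i\sqrt{\eps^2-\omega^2}$ elsewhere.

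\begin{lemma}\label{lem:contour}
If $\ell+z\ge\eps$, then
\begin{equation}\label{eq:l-V}
\ell-V=\frac1\pi\int_0^\infty\sqrt{\bigl(\eps^2-(\ell-z\cosh y)^2\bigr)_+}\,dy .
\end{equation}
In the cone $V=\ell$ and $\Lambda=\Lambda_0+\Lambda_1\le4\eps^2/v$, where
\[
\Lambda_0=\int_0^\infty(\omega-\Omega)(iy)\,dy,\qquad
\Lambda_1=\int_0^\infty(\Omega-\omega)(\pi+iy)\,dy .
\]
\end{lemma}

\begin{proof}
The function $\omega-\Omega$ decays exponentially as $\im t\to+\infty$, so its integral around the upper half-strip vanishes. The real part of this identity is \eqref{eq:l-V}, and in the cone the right-hand side of \eqref{eq:l-V} is zero. The imaginary part gives $\Lambda=\Lambda_0+\Lambda_1$. Finally,
\[
\Lambda=\int_{-\eps}^{\eps}\sqrt{\frac{\eps-\omega}{z+\ell-\omega}\cdot\frac{\eps+\omega}{z-\ell+\omega}}\;d\omega ,
\]
and in the cone the two fractions are at most $2\eps/(z+\ell)$ and $2\eps/(z-\ell)$.
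\end{proof}

Under $e^{ix}=u_1/u_2$ equation \eqref{eq:J} is the projectivization of
\begin{equation}\label{eq:lin}
\dot u=\frac i2\begin{pmatrix}\omega&\eps\\-\eps&-\omega\end{pmatrix}u .
\end{equation}
The Wronskian $[u,w]=u_1w_2-u_2w_1$ of two solutions is constant. If $u$ is a solution, then so is $u^*(t)=\bigl(\overline{u_2(\bar t)},\overline{u_1(\bar t)}\bigr)$, and $[u^*,w^*]=-\overline{[u,w]}$.

In the variable $e^{it}$ the system has at the origin a nonresonant irregular singular point of Poincar\'e rank one. The sectorial normalization theorem (see \cite[\S2.1]{G19}) provides solutions $\Psi,\Phi$, continuous in the parameters, such that
\[
\Psi=e^{i\phi/2}\bigl((1,0)+o(1)\bigr),\qquad
\Phi=e^{i\pi\ell/2}e^{-i\phi/2}\bigl((0,1)+o(1)\bigr)
\]
as $\im t\to+\infty$, uniformly in $0\le\re t\le\pi$. Define
\[
W=W(\ell,z,\eps)=-i\,[\Psi,\Phi^*].
\]
Then
\begin{equation}\label{eq:wr}
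\begin{aligned}
[\Psi,\Phi]&=e^{i\pi\ell/2},&[\Psi,\Phi^*]&=iW,\\
[\Psi^*,\Phi^*]&=-e^{-i\pi\ell/2},&[\Psi^*,\Phi]&=i\overline W .
\end{aligned}
\end{equation}
Conjugating \eqref{eq:lin} by $\operatorname{diag}(1,-1)$ shows that $W$ is odd in $\eps$.

On the rays $t=iy$ and $t=\pi+iy$, $y\ge0$, the system has real coefficients as a system in $y$. The solution $\Psi$ decays along the first ray and $\Phi$ along the second, in both cases with a real normalization. Decaying solutions are proportional, because their Wronskian is zero. So $\Psi$ is real on the first ray and $\Phi$ on the second. Thus
\[
\Psi(0)=(P_0,Q_0),\quad\Psi^*(0)=(Q_0,P_0),\quad
\Phi^*(\pi)=(P_1,Q_1),\quad\Phi(\pi)=(Q_1,P_1)
\]
with real $P_j,Q_j$.

\begin{proposition}\label{prop:exact}
If $\ell=\ell_k^\pm$, then $\sin\bigl(\pi(\ell-k)/2\bigr)=\mp\re(i^kW)$.
\end{proposition}

\begin{proof}
Since $W$ is odd in $\eps$, it is enough to take the upper sign. The solution $\Psi+\Psi^*$ is a multiple of $(1,1)$ at $t=0$. The solution $\Phi+(-1)^k\Phi^*$ is a multiple of $((-1)^k,1)$ at $t=\pi$. By \eqref{eq:bvp} both are multiples of one solution, so their Wronskian vanishes. By \eqref{eq:wr},
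\[
e^{i\pi\ell/2}-(-1)^ke^{-i\pi\ell/2}+i\bigl((-1)^kW+\overline W\bigr)=0 .
\]
It remains to multiply by $i^{-k}$.
\end{proof}

\begin{proposition}\label{prop:W}
In the cone, $|W|^2\le1-e^{-\Lambda}$ and $|\rho-\ell|\le\frac2\pi\arcsin|W|$.
\end{proposition}

\begin{proof}
1. For $u=\Psi(iy)$ the function $\nu=u_1^2-u_2^2$ satisfies
\[
\frac{d\nu}{dy}=-\frac{(\omega+\eps)(u_1+u_2)^2+(\omega-\eps)(u_1-u_2)^2}{2}\le-\Omega|\nu| ,
\]
and $\nu\sim\exp(-\int_0^y\omega)$ as $y\to\infty$. So $\nu>0$, and $\nu\exp\int_0^y\Omega$ does not increase. Hence $\nu_0:=P_0^2-Q_0^2\ge e^{-\Lambda_0}$. The same argument for $\Phi(\pi+iy)$ gives $\nu_1:=P_1^2-Q_1^2\ge e^{-\Lambda_1}$.

Let $T$ be the transfer matrix of \eqref{eq:lin} from $0$ to $\pi$, and let $B_j=\left(\begin{smallmatrix}P_j&Q_j\\Q_j&P_j\end{smallmatrix}\right)$. By \eqref{eq:wr},
\begin{equation}\label{eq:T}
B_1^{-1}TB_0=\frac1{\nu_1}\begin{pmatrix}e^{i\pi\ell/2}&i\overline W\\-iW&e^{-i\pi\ell/2}\end{pmatrix}.
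\end{equation}
Taking determinants, we get $1-|W|^2=\nu_0\nu_1\ge e^{-\Lambda}$.

2. The matrices $B_j$ act on the circle by diffeomorphisms that have odd increasing lifts $b_j$. By \eqref{eq:T}, the map $x(0)\mapsto x(\pi)$ equals $b_1\circ F\circ b_0^{-1}$, where
\[
F(x)=x+\pi\ell-2\arg\bigl(1-iWe^{i(x+\pi\ell/2)}\bigr).
\]
Here $\arg$ takes its principal value. A priori a multiple of $2\pi$ might have to be added. It is zero by continuity, since $\eps$ can be decreased to $0$ inside the cone.

Let $\iota(x)=-x$. By the symmetry $(t,x)\mapsto(-t,-x)$, the lifted Poincar\'e map is conjugate by $b_0$ to $(\iota\circ F^{-1}\circ\iota)\circ F$. Each of the two factors differs from the translation by $\pi\ell$ by at most $2\arcsin|W|$. This proves the bound for $\rho$.
\end{proof}

\section{Estimations of the integrals}\label{sec:int}

Let $|\ell|<z$. Put $\alpha=\arcsin(\ell/z)$ and $t_*=\pi/2+\alpha$, so that $\omega(t_*)=0$. Put also $\phi_*=\phi(t_*)$ and $\jmath=e^{-i\pi/4}$. Consider the path $\cL$ in the strip $0<\re t<\pi$ given by
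\[
\omega=-\sqrt v\,\jmath s,\qquad s\in\mathbb R .
\]
It runs from $\pi/4+i\infty$ through $t_*$ to $3\pi/4-i\infty$. Since $\dot\omega^2=(z+\ell-\omega)(z-\ell+\omega)$, on this path
\begin{gather*}
dt=\frac{\jmath}{\sqrt v}\,p(s)\,ds,\qquad i\phi=i\phi_*-\int_0^s\sigma p(\sigma)\,d\sigma,\\
p(s)=\bigl[(1+\theta_+\jmath s)(1-\theta_-\jmath s)\bigr]^{-1/2},\qquad
\theta_\pm=\frac{\sqrt v}{z\pm\ell},\qquad p(0)=1 .
\end{gather*}
System \eqref{eq:lin} becomes
\begin{equation}\label{eq:s}
\frac{du}{ds}=\frac{p(s)}2\begin{pmatrix}-s&\lambda\\-\lambda&s\end{pmatrix}u,
\qquad\lambda=\frac{e^{i\pi/4}\eps}{\sqrt v},\qquad\lambda^2=4i\delta .
\end{equation}
Let $\theta=\max\theta_\pm=N^{-1/2}$. The cone is defined by $\theta|\lambda|\le1$. Let $R(s)=\sqrt{s^2-\lambda^2}$ with $\re R>0$. Then $|R|\asymp\varrho(s):=|s|+|\lambda|$.

\begin{lemma}\label{lem:p}
For all $\theta_\pm\ge0$ and real $s$,
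\[
|\arg p|\le\frac{3\pi}8,\qquad\frac c{1+\theta|s|}\le|p|\le\frac C{\sqrt{1+\theta|s|}} .
\]
The derivatives of $p$ of order $j\le2$ in $\theta_\pm$ are $O(|s|^j|p|)$. If $\theta|\lambda|\le1$, then also $|\arg(pR)|\le3\pi/8$.
\end{lemma}

\begin{proof}
The change $s\mapsto-s$ interchanges $\theta_\pm$, so let $s>0$. For $y\ge0$ we have $|1\pm\jmath y|\asymp1+y$. Moreover $\arg(1+\jmath y)$ decreases from $0$ to $-\pi/4$, and $\arg(1-\jmath y)$ increases from $0$ to $3\pi/4$. This gives the statements about $p$. Further,
\[
(pR)^2=-i|\lambda|^2\cdot\frac{1+\jmath s/|\lambda|}{1+\jmath\theta_+s}\cdot\frac{1-\jmath s/|\lambda|}{1-\jmath\theta_-s}.
\]
If $\theta|\lambda|\le1$, the arguments of the two fractions lie in $[-\pi/4,0]$ and $[0,3\pi/4]$.
\end{proof}

\begin{proposition}\label{prop:LZ}
In the cone, if $N\ge1$, then $W=re^{i(I-\chi)}\bigl(1+O(1/N)\bigr)$.
\end{proposition}

\begin{proof}
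1. \emph{A series for $W$.} Put $\beta=\lambda/(2R^2)$ and $\gamma(s)=2\int_{-\infty}^s\beta$. Then
\[
\cosh\gamma=-\frac sR,\qquad\sinh\gamma=\frac\lambda R,\qquad\gamma(+\infty)=\pi i,\qquad B:=\int_{\mathbb R}|\beta|\le C .
\]
Substitute
\[
u=e^{\frac12\int_0^spR}\,Uf,\qquad
U=\begin{pmatrix}\cosh\frac\gamma2&-\sinh\frac\gamma2\\-\sinh\frac\gamma2&\cosh\frac\gamma2\end{pmatrix}.
\]
System \eqref{eq:s} turns into $f_1'=\beta f_2$, $f_2'=-pRf_2+\beta f_1$. Since $\re(pR)\ge0$, iteration gives a bounded solution with $f(-\infty)=(1,0)$. Its limit $G[p]=f_1(+\infty)$ is
\begin{equation}\label{eq:G}
G[p]=\sum_{n\ge0}\ \int\limits_{s_1<\dots<s_{2n}}\!\!\beta(s_1)\cdots\beta(s_{2n})\,e^{-Y}\,ds,\qquad
Y=\sum_{j=1}^n\int_{s_{2j-1}}^{s_{2j}}pR .
\end{equation}
The $n$-th term is at most $B^{2n}/(2n)!$ in modulus.

The corresponding $u$ decays as $s\to-\infty$, so it is proportional to $\Psi$. Comparing asymptotics, we find
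\begin{equation}\label{eq:Psi}
\Psi=e^{i\phi/2}\exp\Bigl(\frac12\int_{-\infty}^sp\,(R-|\sigma|)\,d\sigma\Bigr)Uf\qquad(s\le0).
\end{equation}
As $s\to+\infty$ we have $U^{-1}\Phi^*=e^{-i\pi\ell/2}e^{i\phi/2}\bigl((0,i)+o(1)\bigr)$. Evaluating the Wronskian in this limit gives
\[
W=e^{i(\phi_*-\pi\ell/2)+\Sigma}\,G[p],\qquad\Sigma=\frac12\int_{\mathbb R}p\,(R-|s|)\,ds .
\]

2. \emph{The exponent.} The part of $\Sigma$ over $s<0$ equals $\frac i2\int(\Omega-\omega)\,dt$ along $\cL$ up to $t_*$. Deform this path to the imaginary semiaxis followed by $[0,t_*]$. The result is
\[
-\frac{\Lambda_0}2+\frac12\int_0^{t_*}\sqrt{(\eps^2-\omega^2)_+}\,dt
+\frac i2\Bigl(\int_0^{t_*}\sqrt{(\omega^2-\eps^2)_+}\,dt-\phi_*\Bigr).
\]
By the symmetry $(t,\ell)\mapsto(\pi-t,-\ell)$, the part over $s>0$ is the same expression with $\Lambda_1$, $[t_*,\pi]$, $\phi_*-\pi\ell$ in place of $\Lambda_0$, $[0,t_*]$, $\phi_*$. By Lemma~\ref{lem:contour} the real parts cancel. Therefore $W=e^{iI}G[p]$.

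3. \emph{Replacing $p$ by $1$.} We claim that
\begin{equation}\label{eq:G-G}
|G[p]-G[1]|\le C\theta^2\min(1,|\lambda|).
\end{equation}
Put $p_\tau(s)=p(\tau s)$ for $-1\le\tau\le1$. Lemma~\ref{lem:p} applies to every $p_\tau$. The functions $\beta$ and $R$ are even, so the change $s_j\mapsto-s_{2n+1-j}$ in \eqref{eq:G} shows that $G[p_{-1}]=G[p_1]$. Hence $G[p]-G[1]$ is obtained from \eqref{eq:G} on replacing $e^{-Y}$ by
\[
\frac12\int_{-1}^1(1-|\tau|)\,\partial_\tau^2e^{-Y}\,d\tau ,
\]
where $Y$ is now formed with $p_\tau$.

Let $X_j=\int_{s_{2j-1}}^{s_{2j}}|p_\tau R|$ and $\sigma_j=\max(|s_{2j-1}|,|s_{2j}|)$. By Lemma~\ref{lem:p} and the Cauchy--Schwarz inequality,
\[
\re Y\ge c\sum X_j,\qquad
|\partial_\tau^2Y|+|\partial_\tau Y|^2\le C\theta^2\Bigl(1+\sum X_j\Bigr)\sum\sigma_j^2X_j .
\]
Hence $|\partial^2_\tau e^{-Y}|\le C\theta^2\sum_j\sigma_j^2e^{-cX_j}$. Also $|p_\tau R|\ge c\varrho/(1+\theta\varrho)$. The remaining $2n-2$ ordered variables contribute at most $B^{2n-2}/(2n-2)!$. So the left-hand side of \eqref{eq:G-G} is at most $C\theta^2K$, where
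\[
K=\iint_{|s'|\le|s|}|\beta(s)\beta(s')|\,s^2\exp\Bigl(-c\Bigl|\int_{s'}^s\frac{\varrho\,d\sigma}{1+\theta\varrho}\Bigr|\Bigr)\,ds'\,ds .
\]

Write $\varrho=\varrho(s)$, and note that $|\beta(s)|s^2\le C|\lambda|$. If $|s-s'|\le\varrho/2$, then $\varrho(\sigma)\asymp\varrho$ between $s'$ and $s$. These pairs contribute at most
\[
C|\lambda|^2\int_{\mathbb R}\varrho^{-2}\min(\varrho,\varrho^{-1}+\theta)\,ds .
\]
For $|\lambda|\le1$ this is $O(|\lambda|)$, since the minimum is at most $2$. For $|\lambda|\ge1$ it is $O(1+\theta|\lambda|)=O(1)$.

If $|s-s'|>\varrho/2$, the integral in the exponent is at least $c\varrho^2/(1+\varrho)$, because $\theta\le1$. These pairs contribute at most $CB|\lambda|\int e^{-c\varrho}ds\le C\min(1,|\lambda|)$. This proves \eqref{eq:G-G}.

4. \emph{The case $p=1$.} Recall \cite[Ch.~12]{DLMF} that the parabolic cylinder functions satisfy $D_\kappa'+\frac y2D_\kappa=\kappa D_{\kappa-1}$ and $D_\kappa'-\frac y2D_\kappa=-D_{\kappa+1}$. As $y\to+\infty$, for $\kappa\notin\mathbb Z$,
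\[
D_\kappa(y)\sim y^\kappa e^{-y^2/4},\qquad
D_\kappa(-y)\sim\frac{\sqrt{2\pi}}{\Gamma(-\kappa)}\,y^{-\kappa-1}e^{y^2/4}.
\]
So $u=\bigl(D_{i\delta}(-s),-\frac\lambda2D_{i\delta-1}(-s)\bigr)$ solves \eqref{eq:s} with $p=1$ and decays at $-\infty$. A direct integration gives
\[
\frac12\int_0^{|s|}R=\frac{s^2}4-i\delta\ln|s|+c_*+o(1),\qquad
c_*=\frac{i\delta}2(\ln\delta-1)+\frac{\pi\delta}4 .
\]
The first component of $U^{-1}u$ is asymptotic to $u_1$ at $-\infty$ and to $iu_2$ at $+\infty$. Hence
\[
G[1]=-\frac{i\lambda}2\,\frac{\sqrt{2\pi}}{\Gamma(1-i\delta)}\,e^{-2c_*}=re^{-i\chi},
\]
where we used $|\Gamma(1-i\delta)|^2=\pi\delta/\sinh\pi\delta$. Since $r\asymp\min(1,|\lambda|)$ and $\theta^2=1/N$, the proposition follows.
\end{proof}

For small $\delta$ we need a comparison with the exact linear term. Put
\[
h(\ell)=\frac1\pi\int_{\cL}e^{i(\phi-\pi\ell/2)}\,dt,\qquad
\tilde h(\ell)=\sqrt{\frac2{\pi v}}\;e^{i(v+\ell\alpha-\pi/4)} .
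\]
The first function is the Hankel function $e^{i\pi\ell/2}H^{(1)}_\ell(z)$, and the second is its Debye approximation. Deform $\cL$ to the broken line $i\infty,0,\pi,\pi-i\infty$. For integer $\ell$ the integrals of $e^{i\phi}$ over the two rays are purely imaginary, so
\begin{equation}\label{eq:hJ}
\re\bigl(i^kh(k)\bigr)=J_k(-z).
\end{equation}

\begin{proposition}\label{prop:small}
Let $N\ge1$. If $|\lambda|\le1/20$, then
\begin{equation}\label{eq:small}
W=e^{-i\delta\ln N}\Bigl(\frac{\pi\eps}2\,h+O(\delta^{3/2})\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:h}
h=\tilde h\,\bigl(1+O(1/N)\bigr),\qquad\partial_\ell h=i\alpha\tilde h\,\bigl(1+O(1/N)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
1. Let $\lambda$ range over the complex disc $|\lambda|\le1/10$. For $|s|\ge1$ the function $R=|s|\sqrt{1-\lambda^2/s^2}$ is holomorphic in $\lambda$. We still have $\re(pR)\ge0$, and $\int_{|s|\ge1}|\beta|\le C$. So \eqref{eq:Psi} extends $\Psi$ holomorphically in $\lambda$ for $s\le-1$, with $Uf$ bounded. The reflection $(s,u_2)\mapsto(-s,-u_2)$ gives the same for $\Phi^*$ on $s\ge1$. On $[-1,1]$ the coefficients of \eqref{eq:s} are bounded. Therefore
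\[
W\exp\Bigl(-\frac12\int_{|s|\ge1}p\,(R-|s|)\,ds\Bigr)
\]
is holomorphic and bounded in the disc.

By Lemma~\ref{lem:p} and the estimate $p=1+O(\theta|s|)$,
\[
\frac12\int_{|s|\ge1}p\,(R-|s|)\,ds=-\frac{\lambda^2}4\int_{|s|\ge1}\frac{p\,ds}{|s|}+O(1)=-\frac{\lambda^2}4\ln N+O(1).
\]
Thus $We^{\lambda^2(\ln N)/4}$ is a bounded odd holomorphic function of $\lambda$. It equals its linear term up to $O(|\lambda|^3)$.

To find the linear term, differentiate \eqref{eq:lin} in $\eps$ at $\eps=0$. The decaying solutions of the resulting equations have second components
\[
\partial_\eps\Psi_2=-\frac i2e^{-i\phi/2}\int_{-\infty}^se^{i\phi}\,dt,\qquad
\partial_\eps\Phi^*_2=\frac i2e^{-i\pi\ell/2}e^{-i\phi/2}\int_s^{+\infty}e^{i\phi}\,dt ,
\]
where the integrals are taken along $\cL$. Hence $\partial_\eps W=\pi h/2$ at $\eps=0$, and \eqref{eq:small} follows.

2. Divide the formula of Proposition~\ref{prop:LZ} by $\eps$ and let $\eps\to0$. Since $I\to v+\ell\alpha$ and $\chi\to\pi/4$, we obtain the first formula in \eqref{eq:h}.

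Next, differentiate the integral for $h$ and write $t-\pi/2=\alpha+(t-t_*)$. This gives
\[
|\partial_\ell h-i\alpha h|=\frac1{\pi v}\Bigl|\int_{\mathbb R}\Bigl(\int_0^sp\Bigr)\,p(s)\,e^{-\int_0^s\sigma p\,d\sigma}\,ds\Bigr| .
\]
Regard the last integral as a function of $(\theta_+,\theta_-)\in[0,1]^2$. Its derivatives are bounded by Lemma~\ref{lem:p}. It vanishes on the diagonal, where $p$ is even. So it is $O(|\theta_+-\theta_-|)=O(|\ell|v^{-3/2})$. Finally, $|\ell|v^{-5/2}\le C|\alpha\tilde h|/N$, because $zN\le z(z-|\ell|)\le v^2$.
\end{proof}

We now turn to the zone where $J_k$ does not oscillate. For $k\ge0$ let $N_k$ be the value of $N$ at $\ell=k$, and let $N_k=0$ if $k\ge z$. Put $H=\Delta^{3/2}S^{-1/2}$. Note that
\begin{equation}\label{eq:H}
1\le H\le\sqrt2\,\Delta,\qquad m\Delta=\sqrt H,\qquad\eps=\eta\Delta/\sqrt H .
\end{equation}

\begin{proposition}\label{prop:nonosc}
If $k\ge1$ and $N_k\le2$, then $|J_k(z)|\le Cm$ and $\cR\le C\eta^2$. If in addition $k\ge z+S^{1/3}$ and $H\ge C(1+\eta)^2$ with $C$ large enough, then $\cR\ge c\eta^2$.
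\end{proposition}

\begin{proof}
1. Let $\hat\phi=kt+z\sin t$ and $\hat\omega=k+z\cos t$, and put
\[
g(t)=\frac1{i\hat\omega(0)}+\int_0^te^{i\hat\phi}\,d\tau .
\]
Let $x$ solve \eqref{eq:bvp}. The function $y=x-\hat\phi$ vanishes at $0$ and $\pi$, and $\dot y=d^\pm\pm\eps\cos x$. So $\pi d^\pm=\mp\eps\re\int_0^\pi\dot g\,e^{iy}dt$. Integration by parts gives
\begin{equation}\label{eq:parts}
\pi\cR^\pm=\pm\eps\re\int_0^\pi ig\,e^{iy}\,(d^\pm\pm\eps\cos x)\,dt .
\end{equation}
As long as $\hat\omega(t)>0$, we have
\begin{equation}\label{eq:g}
ig(t)=\frac{e^{i\hat\phi(t)}}{\hat\omega(t)}-\int_0^te^{i\hat\phi}\,\frac{z\sin\tau}{\hat\omega^2}\,d\tau,
\end{equation}
whence $|g|\le2/\hat\omega$.

Also $|g|\le CS^{-1/3}$ on $[0,\pi]$. For $z\le k/2$ this follows from the last bound. For $z>k/2$ it follows from van der Corput's lemma \cite[Ch.~VIII]{St}, since $\max(|\hat\phi''|,|\hat\phi'''|)\ge z/\sqrt2$.

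The hypothesis $N_k\le2$ implies $z-k\le CS^{1/3}$. Therefore
\[
|g(t)|\le\frac C{\hat\omega_++S^{1/3}}\le\frac C{\Delta+S(\pi-t)^2},\qquad\int_0^\pi|g|\,dt\le Cm^2 .
\]
Now \eqref{eq:parts} and $|d^\pm|\le\eps$ give $\cR\le C\eta^2$. Also $\pi|J_k(z)|\le|g(\pi)-g(0)|\le C/\Delta\le Cm$.

2. Under the additional hypotheses, $\hat\omega\ge\Delta/2$ and $z\sin\tau\le\sqrt{2z\hat\omega}$. So $z\sin\tau/\hat\omega^2\le C/H$. The function $z\sin\tau/\hat\omega^3$ has a bounded number of intervals of monotonicity. A second integration by parts therefore shows that the integral in \eqref{eq:g} is $O(1/(H\hat\omega(t)))$.

By item 1 and \eqref{eq:H}, $|d^\pm|/\eps\le C(1+\eta)m\le C(1+\eta)H^{-1/2}$. Thus \eqref{eq:parts} becomes
\[
\pi\cR^\pm=\eps^2\int_0^\pi\Bigl(\cos^2x+O\Bigl(\frac{1+\eta}{\sqrt H}\Bigr)\Bigr)\frac{dt}{\hat\omega},
\qquad\int_0^\pi\frac{dt}{\hat\omega}\le Cm^2 .
\]
By \eqref{eq:H}, $\eps$ is small compared with $\Delta$, so $\dot x\asymp\hat\omega$. On the interval $[\pi-\sqrt{\Delta/S},\pi]$ we have $\hat\omega\asymp\Delta$. There $x$ increases by an amount of order $H$, which is large. Hence $\int_0^\pi\cos^2x\,dt/\hat\omega\ge cm^2$, and the lower bound follows.
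\end{proof}

Finally we estimate the integral $V$. As a function of $\ell$ it is odd and nondecreasing, and it vanishes for $|\ell|\le(\eps-z)_+$. For $k\ge0$ let $\bar\ell_k$ be the largest solution of $V(\ell)=k$.

\begin{lemma}\label{lem:V}
We have $\partial_\ell V\ge1/2$ almost everywhere on $|\ell|+z>\eps$. Moreover $\bar\ell_k-k\asymp\cD$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\eps=1$ and allow real $k\ge0$. Let $\ell\ge0$. If $\ell-z<-1$, then $V=\ell$. If $\ell-z>1$, then clearly $\partial_\ell V\ge1$. In the remaining case $\omega-\ell+z\le\omega+1$, and so
\begin{align*}
\partial_\ell V&=\frac1\pi\int_1^{\ell+z}\frac{\omega\,d\omega}{\sqrt{(\omega^2-1)(\ell+z-\omega)(\omega-\ell+z)}}\\
&\ge\frac1{2\pi}\int_1^{\ell+z}\frac{d\omega}{\sqrt{(\omega-1)(\ell+z-\omega)}}=\frac12 .
\end{align*}

Now let $\ell=\bar\ell_k$, so that $\ell+z\ge1$, and put $D=\ell+1-z$. If $D\le0$, then $\ell=k$ and $\cD=0$. Otherwise substitute $\xi=\ell+1-z\cosh y$ in \eqref{eq:l-V}:
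\[
\ell-k=\frac1\pi\int_0^{\min(2,D)}\sqrt{\frac{\xi}{D-\xi}\cdot\frac{2-\xi}{\ell+z+1-\xi}}\;d\xi .
\]
The second fraction is at most $2/(\ell+z+1)\le1$, and for $\xi\le1$ it is at least $1/(\ell+z+1)$. Hence
\[
\ell-k\asymp\frac{\min(1,D)}{\sqrt{(1+D)(\ell+z+1)}},\qquad\ell-k\le\frac D2 .
\]
It follows that $k+1-z\asymp D$ and $k+z+1\asymp\ell+z+1$. This gives $\ell-k\asymp\cD$.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
The statements about the cone follow from Lemma~\ref{lem:contour}, Proposition~\ref{prop:W} and the inequality $\arccos e^{-\Lambda/2}\le\sqrt\Lambda$.

By the symmetry $(t,x)\mapsto(-t,-x)$, it remains to show that every solution satisfies $x(\pi)-x(0)=\pi V+O(1)$. Split $[0,\pi]$ into the three intervals, possibly empty, where $\omega>\eps$, $|\omega|\le\eps$ and $\omega<-\eps$.

On the middle interval, $x$ cannot cross $2\pi\mathbb Z$ downwards or $\pi+2\pi\mathbb Z$ upwards. So it changes by at most $2\pi$. The third interval reduces to the first by the change $x(t)\mapsto x(\pi-t)+\pi$, $\ell\mapsto-\ell$.

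Let $[0,t_1)$ be the first interval. Define $\xi$ on it by
\[
\tan\frac x2=\sqrt{\frac{\omega+\eps}{\omega-\eps}}\,\tan\frac\xi2,\qquad|x-\xi|<\pi .
\]
Then
\[
\dot\xi=\Omega\,(1-\zeta\sin\xi),\qquad\zeta=\frac{\eps z\sin t}{\Omega^3}\ge0 .
\]
Put $A(t)=\int_t^{t_1}\Omega$, so that $A\le(t_1-t)\Omega$. The sine is concave on $[0,\pi]$, so $\omega(t)-\eps\ge\frac12z(t_1-t)\sin t$. Together these inequalities give $\zeta\le1/A$.

On the subinterval where $A\ge1$,
\[
\int(\Omega-\dot\xi)\,dt=-\int\zeta\,d(\cos\xi)+\int\zeta^2\,\Omega\sin^2\xi\,dt .
\]
The last integral is at most $\int_1^\infty A^{-2}dA=1$. The function $\zeta^2$ is rational in $\cos t$ of bounded degree, and $\zeta\le1$. So $\zeta$ has bounded variation, and the first integral on the right is $O(1)$.

On the subinterval where $A<1$, the variable $\xi$ cannot traverse a segment $[2\pi j,2\pi j+\pi]$, since $\dot\xi\le\Omega$ on such a segment. As $x$ is increasing here, it changes by $O(1)$. Thus $x(t_1)-x(0)=\int_0^{t_1}\Omega\,dt+O(1)$, as required.
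\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LZ}]
On the boundary of $E_k$ we have $\rho=k$, so \eqref{eq:rho} gives $|\ell-k|<1$. For $N\ge1$, combine Propositions~\ref{prop:exact} and~\ref{prop:LZ}. For $N<1$ it is enough to know that $|W|\le Cr$. This follows from Proposition~\ref{prop:W} and the bound $\Lambda\le16\delta$ of Lemma~\ref{lem:contour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\ge0$. Items 1 and 2 give formulas for $\cR$. Item 3 proves the upper bound, and items 4 and 5 prove the lower bounds.

1. \emph{Small $\eta$ in the oscillatory zone.} Let $N_k\ge2$ and $\eta\le\eta_0$, where $\eta_0$ is a small constant. In this item $v,N,\delta,\alpha$ are evaluated at $\ell=k$. Put
\[
M=\sqrt{\frac2{\pi v}},\qquad\psi=v+k\alpha+\frac{k\pi}2-\frac\pi4,\qquad\varphi=\delta\ln N .
\]
Then $i^k\tilde h(k)=Me^{i\psi}$, and
\[
\Delta\asymp z-k\ge N,\qquad M\asymp m,\qquad\alpha\asymp k/S,\qquad\delta\asymp\eta^2,\qquad\varphi\asymp\eta^2L .
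\]
We claim that
\begin{equation}\label{eq:exp}
\begin{split}
\cR^\pm={}&\pm\eps M\bigl(\cos\psi-\cos(\psi-\varphi)\bigr)-\frac\alpha2\,\eps^2M^2\sin2(\psi-\varphi)\\
&+O\Bigl(\frac{\alpha\eta^2}N+\eta^3\Bigr).
\end{split}
\end{equation}

By \eqref{eq:H}, $|d^\pm|\le\eps\le\eta_0\Delta$. So all $\ell$ between $k$ and $\ell_k^\pm$ give points of the cone. At these points $v$ and $N$ are comparable to their values at $k$, and $N\ge1$. Theorem~\ref{thm:rho} then gives $|d^\pm|\le C\eta$.

On this range of $\ell$, the function $\delta\ln N$ has Lipschitz constant at most $C\eta^2(1+\ln N)/\Delta\le C\eta^2$. The function $\alpha\tilde h$ has derivative $O(m)$. Hence Proposition~\ref{prop:exact} and \eqref{eq:small} give
\[
d^\pm=\mp\eps\re\bigl(i^ke^{-i\varphi}h(\ell_k^\pm)\bigr)+O(\eta^3),
\]
while \eqref{eq:h} gives
\[
i^kh(\ell_k^\pm)=i^kh(k)+i\alpha d^\pm Me^{i\psi}\bigl(1+O(1/N)\bigr)+O(m\eta^2).
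\]
By \eqref{eq:hJ}, \eqref{eq:h} and $\varphi/N\le C\eta^2$,
\[
\re\bigl(i^ke^{-i\varphi}h(k)\bigr)=J_k(-z)+M\bigl(\cos(\psi-\varphi)-\cos\psi\bigr)+O(m\eta^2).
\]
In particular $d^\pm=\mp\eps M\cos(\psi-\varphi)+O(\eta/N+\eta^2)$. Substituting this into the term that contains $\alpha d^\pm$, we obtain \eqref{eq:exp}.

2. \emph{Large $\eta$.} For all values of the parameters,
\begin{equation}\label{eq:large}
\cR=\begin{cases}
\bar\ell_k-k+\eps|J_k(z)|+O(1),&k\ge1,\\
\bigl|\eps J_0(z)-(\eps-z)_+\bigr|+O(1),&k=0 .
\end{cases}
\end{equation}
Indeed, $V(\ell_k^\pm)=k+O(1)$ by Theorem~\ref{thm:rho}. If $|\ell|<\eps-z$, the field of \eqref{eq:J} points strictly into the segment $[0,\pi]$ at both ends. So when $z<\eps$ we have $\ell_0^+\le z-\eps$, $\ell_0^-\ge\eps-z$, and $\ell_k^\pm\ge\eps-z$ for $k\ge1$. The slope bound of Lemma~\ref{lem:V} now gives $\ell_k^\pm=\bar\ell_k+O(1)$ for $k\ge1$, and $\ell_0^\pm=\mp(\eps-z)_++O(1)$. This proves \eqref{eq:large}.

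By Lemma~\ref{lem:V}, $\bar\ell_k-k\asymp\cD$. For $k=0$ we have $(\eps-z)_+\asymp\cD$. Note also that $\eta\ge\eta_0$ implies $\eps\ge\eta_0S^{1/3}$, and hence $\cD\le C\eta^2$.

3. \emph{The upper bound.} We always have $|J_k(z)|\le Cm$. For $N_k\ge2$ this follows from \eqref{eq:hJ} and \eqref{eq:h}. For $N_k\le2$ and $k\ge1$ it is in Proposition~\ref{prop:nonosc}. For $k=0$, $z\le2$ it is trivial. So if $\eta\ge\eta_0$, item 2 gives $\cR\le C(\eta+\cD)\le C\cE$.

Let $\eta\le\eta_0$. If $N_k\ge2$, then \eqref{eq:exp} gives
\[
\cR\le C\Bigl(\eta\min(1,\eta^2L)+\frac kS\,\eta^2\Bigr)\le C\cE .
\]
If $N_k\le2$ and $k\ge1$, then $k\asymp S$, and Proposition~\ref{prop:nonosc} applies.

There remains the case $k=0$, $z\le2$. By the implicit function theorem for \eqref{eq:bvp}, $\ell_0^+$ is analytic in $(z,\eps)\in\mathbb R^2$. It is odd in $\eps$, because $\ell_0^-=-\ell_0^+$. Its linear term is $-\eps J_0(z)$. Hence $\cR\le C\eps^3\le C\cE$.

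4. \emph{The lower bound for $k\ge z+C_0S^{1/3}$.} Here
\[
\frac{\cD}{\eps}\ge\frac{\eps}{\sqrt{(\Delta+\eps)(S+\eps)}} .
\]
The right-hand side increases with $\eps$. At $\eps=1/m\le\Delta\le2S$ it is at least $m/\sqrt6$. So $\cD\ge c\eta$ for $\eta\ge1$. By \eqref{eq:large} there is a constant $\eta_1$ such that $\cR\ge c\,\cE$ for $\eta\ge\eta_1$.

For $\eta\le\eta_1$ we have $\cE\le C\eta^2$. Since $H\ge C_0^{3/2}$, Proposition~\ref{prop:nonosc} gives $\cR\ge c\eta^2$ once $C_0$ is large enough. Fix such a $C_0$.

5. \emph{The lower bound for $k<z+C_0S^{1/3}$.} For a large constant $C_1$ put
\[
z_1=z+C_1\Delta,\qquad z_2=k+16(z_1-k),\qquad Z=[z_1,z_2].
\]
As $C_1\to\infty$, we have $\min_ZN_k\to\infty$ and $\max_Z\eta/\eta(z)\to0$, uniformly in the parameters. For fixed $C_1$ we have $Z\subset[z,z+C\Delta]$, and the values of $S,\Delta,L$ on $Z$ are comparable to those at $z$. Also $\partial_z\psi=v/z\asymp N_k/(z-k)$. So on $Z$ the phase $\psi$ runs over an interval of length of order $N_k$.

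By \eqref{eq:hJ} and \eqref{eq:h}, $J_k(-z')\le-cm$ for some $z'\in Z$. If $k=0$, we can instead take $z'\in[z,z+C]$. Apply \eqref{eq:large} at $z$ and at $z'$. At one of these points $\cR\ge c(\eta+\cD)-C$. This settles the case $\eta\ge\eta_2$, for a suitable constant $\eta_2$.

Now let $\eta\le\eta_2$. Increase $C_1$ so that $N=N_k$ is large and $\eta$ is small on $Z$. By \eqref{eq:exp}, on $Z$ we have
\begin{equation}\label{eq:max}
\begin{split}
\cR={}&2\eps M\Bigl|\sin\frac\varphi2\,\sin\Bigl(\psi-\frac\varphi2\Bigr)\Bigr|
+\frac\alpha2\,\eps^2M^2\,|\sin2(\psi-\varphi)|\\
&+O\Bigl(\frac{\alpha\eta^2}N+\eta^3\Bigr).
\end{split}
\end{equation}
Since $|\partial_z\varphi|\le C\varphi/(z-k)$, the function $\varphi$ changes by only $O(\varphi/N)$ while $\psi$ changes by $2\pi$. This is small compared with $\min(1,\varphi)$.

From $z_1$ to $z_2$, the quantity $v$ grows at least fourfold and $\ln N$ at most doubles. So $\varphi(z_2)\le\varphi(z_1)/2$. Hence $|\sin(\varphi/2)|\ge c\min(1,\varphi)$ at some point of $Z$. Indeed, if $\varphi(z_1)\le\pi$ we take $z_1$, and otherwise $\varphi$ sweeps an interval of length at least $\pi/2$.

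Within one period of $\psi$ from this point, we can make $|\sin(\psi-\varphi/2)|=1$. At another point of $Z$ we can make $|\sin2(\psi-\varphi)|=1$. Therefore, with all quantities on the right taken at $z_1$,
\[
\max_Z\cR\ge c\bigl(\eta\min(1,\eta^2\ln N)+\alpha\eta^2\bigr)-C\Bigl(\frac{\alpha\eta^2}N+\eta^3\Bigr).
\]
The constants here do not depend on $C_1$. For $N$ large and $\eta$ small, the subtracted term is at most half of the first one. The first term is comparable to $\cE(k,z,\eps)$, which completes the proof.
\end{proof}

\section{Limit regimes}\label{sec:lim}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under the hypotheses of \eqref{eq:cor1} we have $\cD=0$, $\Delta\asymp S\asymp z$, $L\asymp\ln z$ and $\eta\asymp(b\mu)^{-1/2}$. This gives \eqref{eq:cor1}.

For fixed $k$ and $\mu$, apply \eqref{eq:exp} with $\alpha=O_k(1/z)$ and
\[
\psi=z+\frac{k\pi}2-\frac\pi4+O_k\Bigl(\frac1z\Bigr),\qquad
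\varphi=\frac{\ln z}{4b\mu}+O_{k,\mu}(b^{-2}).
\]
Since $\cos\psi-\cos(\psi-\varphi)=-\varphi\sin\psi+O(\varphi^2)$, we get \eqref{eq:cor2}.
\end{proof}

Suppose next that $\mu\to0$ while $(a,b)$ stays in a bounded part of the cone. Then $\delta$ and $N$ are at least of order $1/\mu$. By Stirling's formula $\chi=O(1/\delta)$, and $r$ is exponentially close to $1$. Squaring \eqref{eq:LZ}, we find that on the boundary of every tongue
\[
\cos I_+\,\cos I_-=O(\mu),\qquad I_\pm=I\pm\frac{\pi\ell}2 ,
\]
with a constant that depends only on the bound for $b$. By Lemma~\ref{lem:contour}, $I_+$ and $I_-$ are the integrals of $\sqrt{\omega^2-\eps^2}$ over the parts of $[0,\pi]$ where $\omega>\eps$ and $\omega<-\eps$. So the boundaries follow the two families of curves $I_\pm\in\pi/2+\pi\mathbb Z$, which are the quantization conditions of \cite{A}. In an $O(\mu)$-neighbourhood of $(0,1)$ we have $I_\pm=\pi(b-1\pm a)/(2\mu)+O(\mu)$. There these curves become the lines of the parquet of \cite{G26}.

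An intermediate regime arises when $b\mu$ is fixed and $b/\mu\to\infty$. On the boundary of a fixed tongue, $\delta$ then tends to a constant, $\Lambda-2\pi\delta\to0$ and $I\to\infty$. At the points where the cosine in \eqref{eq:LZ} equals $\pm1$, we get $|\rho-a/\mu|=\frac2\pi\arccos e^{-\Lambda/2}+o(1)$. So the first inequality in \eqref{eq:rho} is asymptotically attained, for every value of $b\mu$.

Theorem~\ref{thm:main} covers all parameters, whereas Theorem~\ref{thm:LZ} is confined to the cone. Outside the cone and for large $\eta$, the proofs above locate the boundaries only to within $O(\mu)$ in the variable $a$. This suffices for the exact order of $\cR$, but we do not obtain an analogue of \eqref{eq:LZ} there.

\end{document}
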